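# Finite Simple Groups and $p$-adic K3 Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the non-abelian finite simple groups which act on rigid analytic K3 surfaces over $p$-adic fields. Two of them, $A_7$ and $L_3(4)$, act on no complex K3 surface.

## Introduction

By Mukai's theorem [Mu], a finite group acts symplectically on a complex K3 surface if and only if it embeds in the Mathieu group $M_{23}$ with at least five orbits on 24 letters. The non-abelian simple ones are $A_5$, $L_2(7)$ and $A_6$. Oguiso and Zhang [OZ] used the maximality of $L_2(7)$ in this list to characterize a K3 surface by its symmetry, as Hurwitz and Klein did for a curve of genus three. Kondo [Ko2] found the largest finite group acting on a complex K3 surface, and all finite actions are now classified [BH].

Four of Mukai's five orbits are accounted for by $H^0$, $H^4$, $H^{2,0}$ and $H^{0,2}$. The fifth comes from a Kähler class. In characteristic $p$ there is no Hodge decomposition, and groups with four orbits appear. The tame ones were determined by Dolgachev–Keum [DK] and Ohashi–Schütt [OS]; see also [WZ].

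This note stays in characteristic zero and replaces $\mathbf C$ by a $p$-adic field. Analytic K3 surfaces then have a Hodge–Tate decomposition, but no Kähler class.

A *$p$-adic K3 surface* is a smooth, proper, geometrically connected rigid analytic surface $X$ over a finite extension $K$ of $\mathbf Q_p$, with $H^1(X,\mathcal O_X)=0$ and a nowhere vanishing 2-form $\omega_X$. We enlarge $K$ whenever convenient. We say that $X$

- has *good reduction* if it is the generic fibre of a smooth proper formal $\mathcal O_K$-scheme;
- is *of algebraic type* if a chain of smooth proper families over connected rigid spaces joins it to an algebraic K3 surface.

The first condition implies the second, by (1.4). All actions are faithful, and an action is *symplectic* if it fixes $\omega_X$. An action of a perfect group is automatically symplectic.

**Main Theorem.**

1. *Let $G$ be a finite group acting symplectically on any $p$-adic K3 surface. Then $|G|\le 20160$, with equality only for $G\simeq L_3(4)$. If $G$ is non-abelian simple, it is one of*
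$$A_5,\quad L_2(7),\quad A_6,\quad A_7,\quad L_3(4).$$
2. *Let $p$ be odd. The group $A_7$ (resp. $L_3(4)$) acts on a $p$-adic K3 surface of algebraic type if and only if $105$ (resp. $21$) is not a square in $\mathbf Q_p$. The condition is also necessary for $p=2$.*
3. *Let $p\ge5$. Every subgroup of $M_{23}$ with exactly four orbits, the product of whose lengths is not a square in $\mathbf Q_p$, acts symplectically on a $p$-adic K3 surface with good reduction. For $p\ge 11$, these groups and Mukai's groups are precisely the finite groups acting symplectically on such surfaces.*

Mukai's groups act on algebraic K3 surfaces over number fields, hence occur for every $p$. So the list and the bound in (1) are sharp, and we obtain a Hasse principle: *a non-abelian finite simple group acts on a complex K3 surface if and only if, for every $p$, it acts on a $p$-adic K3 surface of algebraic type.*

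For $p\geq 11$, assertion (3) follows quickly from [OS] and the standard lifting of tame actions. The new points are (1) and the necessity in (2), which assume nothing about the reduction, and the lifts when $p$ divides $|G|$. For a general $X$ we have no Torelli theorem, no Lefschetz $(1,1)$-theorem and no Hodge index theorem at our disposal. The Key Lemma takes their place. It shows that a real quadratic discriminant at the primes $\ell\ne p$ forces the invariant plane at $p$ to be anisotropic.

The fixed point count follows Nikulin [Ni] and Mukai, and the use of a Niemeier lattice follows Kondo [Ko1]. Comparing the quadratic forms on the realizations of a motive of rank two is an idea of Ancona [An]. Formal lifts with group actions were used by Petrov [Pe] to violate Hodge symmetry.

The classification for all finite groups without a hypothesis on the reduction is not achieved here; see Remark (2.8).

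## 1. The Cohomology of $p$-adic K3 Surfaces

This section collects the results on which the proof depends.

**(1.1)** Points and étale cohomology are taken over $\mathbf C_p$. For smooth proper rigid spaces we use Serre duality [vdP], the Lefschetz trace formula with $\mathbf Q_\ell$-coefficients for $\ell\ne p$ [Mi], and the functorial Hodge–Tate decomposition [Sc]
$$H^n(X,\mathbf Q_p)\otimes\mathbf C_p\simeq\bigoplus_j H^{n-j}(X,\Omega^j_X)\otimes_K\mathbf C_p(-j).$$
Quotients by finite groups exist. Indeed, in the Berkovich space of $X$ every point has arbitrarily small affinoid neighbourhoods stable under its stabilizer.

**Lemma (1.2).** *Let $Y$ be a smooth proper rigid surface with trivial canonical bundle. There is a symmetric bilinear form on $\operatorname{Pic}Y$ such that*
$$\chi(L)=\chi(\mathcal O_Y)+\tfrac12L^2,\qquad L\cdot\mathcal O(D)=\deg L|_D$$
*for every line bundle $L$ and every curve $D$.*

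*Proof.* Any finite set of line bundles extends to line bundles on a proper flat formal model [BoL]. The cohomology of such an extension is a perfect complex of $\mathcal O_K$-modules. So $\chi$ may be computed on the special fibre, a proper scheme of dimension two. By Snapper's theorem, $\chi$ is a polynomial function of degree at most two on $\operatorname{Pic}Y$. It is even by Serre duality, which gives the first formula. The second follows from
$$L\cdot\mathcal O(-D)=\chi(L(-D))-\chi(L)-\chi(\mathcal O(-D))+\chi(\mathcal O_Y).\qquad\square$$

**(1.3)** Let $X_0$ be a K3 surface over a finite field $k$ of characteristic $p$, and set $W=W(k)$. The following facts are in [De] and [Og1, Section 1].

The surface $X_0$ has no infinitesimal automorphisms. It has a universal formal deformation over $R=W[[t_1,\dots,t_{20}]]$, and an algebraic lift to characteristic zero. A line bundle $L$ extends precisely over a closed formal subscheme defined by one equation $f_L$. The linear part of $f_L$ modulo $p$ is the cup product with $c_1(L)\in H^1(\Omega^1_{X_0})$. The subscheme does not change if $L$ is replaced by a power prime to $p$. Finally,
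$$c_1:\operatorname{NS}(X_0)/p\longrightarrow H^2_{\rm dR}(X_0)$$
is injective.

**Lemma (1.4).** *A $p$-adic K3 surface with good reduction is of algebraic type. If $X$ is of algebraic type, then for every prime $\ell$, including $p$, the groups $H^i(X,\mathbf Q_\ell)$ have dimensions $1,0,22,0,1$, and the cup product on $H^2(X,\mathbf Q_\ell)$ has determinant $-1$ modulo squares.*

*Proof.* The special fibre of a smooth model has trivial canonical bundle and $\chi(\mathcal O)=2$, so it is a K3 surface. The generic fibre of its universal deformation is a family over an open polydisc. This family contains both $X$ and an algebraic lift.

In a smooth proper family the groups $H^i(\,\cdot\,,\mathbf Z_\ell)$ form local systems, by [Hu] for $\ell\neq p$ and [SW, Theorem 10.5.1] for $\ell=p$. So the second assertion reduces to complex K3 surfaces. Since 22 is even, the determinant does not depend on the choice of a generator of $H^4$. $\square$

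To compare different primes without a smooth model we use motives with rational coefficients.

**Theorem (1.5) [BGV], [CN].** *There is a monoidal functor $\Psi$ from compact rigid analytic motives over $\mathbf C_p$ to compact motives over $\overline{\mathbf F}_p$. For $X$ smooth and proper over $K$, let $M$ be the image of the motive of $X$. The following hold functorially in $X$.*

1. *For $\ell\ne p$, the $\ell$-adic cohomology of $M$ is $H^*(X,\mathbf Q_\ell)$, compatibly with products.*
2. *The rigid cohomology of $M$, with its Frobenius, is the Hyodo–Kato cohomology $H^*_{\rm HK}(X)$.*
3. *The Galois representation $H^i(X,\mathbf Q_p)$ is potentially semistable, and its Fontaine module $D_{\rm pst}$ is $H^i_{\rm HK}(X)$.* $\square$

**Fact (1.6).** *Let $M$ be a compact motive over $\mathbf F_q$. The eigenvalues of Frobenius on its cohomology, counted with the sign of the degree, are the same in rigid cohomology and in $\ell$-adic cohomology for all $\ell\ne p$. They are Weil numbers, and their signed multiset is stable under $\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q)$.*

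*Proof.* The Grothendieck group of compact motives is generated by Chow motives [Bo]. For these the assertion follows from Deligne's theorem and [KM]. $\square$

**(1.7)** Let $p$ be odd, and let $\Lambda$ be the Néron–Severi lattice of the supersingular K3 surface of Artin invariant one over $\overline{\mathbf F}_p$. It is even, of signature $(1,21)$ and determinant $-p^2$, and it is unique in its genus [Og1], [RS]. With $U$ the hyperbolic plane, one has
$$\Lambda\otimes\mathbf Z_\ell\simeq U^{\oplus11}\otimes\mathbf Z_\ell\quad(\ell\ne p),\qquad \Lambda\otimes\mathbf Z_p\simeq B\oplus A(p).$$
Here $A$ is the anisotropic unimodular plane over $\mathbf Z_p$, and $B$ is unimodular of rank 20 with non-square determinant.

We use the crystalline Torelli theorem in the form given in [OS, Section 3]. It rests on [Og2] for $p\ge5$ and on [BL, Section 5.1] for $p=3$. *Suppose that a finite group $G\subset O(\Lambda)$ acts trivially on $\Lambda^*/\Lambda$, and that $(\Lambda^G)^\perp$ is negative definite and has no vector of square $-2$. Then, for a suitable marking, $G$ is induced by a symplectic action on this surface.*

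## 2. Proof of the Main Theorem

Set $\psi(n)=n\prod_{\ell\mid n}(1+1/\ell)$, the product being taken over primes. We begin with an arbitrary $p$-adic K3 surface $X$.

**Claim (2.1).** *A symplectic automorphism $g$ of finite order $n\ge2$ has exactly $24/\psi(n)$ fixed points, and $n\le8$.*

*Proof.* A stabilizer of order $m$ in $\langle g\rangle$ acts in local coordinates by $\operatorname{diag}(\zeta,\zeta^{-1})$, with $\zeta^m=1$. So $X/\langle g\rangle$ has finitely many singular points, each of some type $A_{m-1}$. Its minimal resolution $Y$ has trivial canonical bundle and $\chi(\mathcal O_Y)=2$.

For a character $\lambda$ of $\langle g\rangle$, let $F_\lambda$ be the $\lambda$-eigensheaf of the direct image of $\mathcal O_X$. Let $L_\lambda$ be its pull-back to $Y$ modulo torsion. At a point of type $A_{m-1}$, the character restricts to $\zeta\mapsto\zeta^j$ with $0\le j<m$.

By the McKay correspondence [AV], $L_\lambda$ is a line bundle with derived direct image $F_\lambda$. It has degree one on the $j$-th curve of the exceptional chain if $j\neq0$, and degree zero on all other curves of the chain. Its $n$-th power is given by an exceptional divisor. Inverting the Cartan matrices gives
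$$L_\lambda^2=-\sum j(m-j)/m.$$

The group acts trivially on $H^*(X,\mathcal O_X)$. So $\chi(L_\lambda)=0$ for $\lambda\ne1$, and (1.2) yields
$$\sum_{\text{singular points}}\frac{j(m-j)}m=4\qquad(\lambda\ne1).\tag{$*$}$$
Sum this over $\lambda$. Writing $m_x$ for the order of the stabilizer of $x\in X$, we obtain
$$\sum_x(m_x^2-1)=24(n-1).$$
Let $f_e$ be the number of fixed points of the subgroup of order $e$. Since $m^2=\sum_{e\mid m}\varphi(e)\psi(e)$, the last equality reads
$$\sum_{1<e\mid n}\varphi(e)\psi(e)f_e=24\sum_{1<e\mid n}\varphi(e).$$
By induction $f_n=24/\psi(n)$. Hence $n\le8$ or $n\in\{9,11,12,14,15,16,23\}$.

For $n=9$, the four points fixed by $g^3$ but not by $g$ would form orbits of length three. For $n=12$ or $16$, exactly one point would be fixed by $g^2$ but not by $g$. Both are impossible.

For $n=11,14,15,23$, the values of $m$ at the singular points are respectively
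$$(11,11),\quad(14,7,2),\quad(15,5,3),\quad(23).$$
Choose $\lambda$ with $j=1$ at the first point. That point contributes less than 1 to $(*)$, and every other point contributes at most $m/4$. The sum is less than 4 in each case, a contradiction. $\square$

The next Claim gives assertion (1).

**Claim (2.2).** *Let $G$ be a finite group acting symplectically on $X$.*

1. *$|G|$ divides $2^7\cdot3^2\cdot5\cdot7=40320$.*
2. *A non-abelian simple subquotient of $G$ is $A_5$, $L_2(7)$, $A_6$, $A_7$ or $L_3(4)$.*
3. *If $35$ divides $|G|$, then $G$ is $A_7$ or $L_3(4)$. Otherwise $|G|\le 8064$.*

*Proof.* (1) By (2.1), only the primes $\ell=2,3,5,7$ occur. A Sylow $\ell$-subgroup permutes the fixed points of one of its central elements of order $\ell$. There are $8,6,4,3$ of these respectively, so the orbits have length at most $8,3,1,1$.

A stabilizer embeds in $\mathrm{SL}_2(\mathbf C_p)$, so it is cyclic or generalized quaternion. By (2.1) its order is at most $16,3,5,7$ respectively. This proves (1).

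(2) By [ATLAS], the non-abelian simple groups of order dividing 40320 are the five listed, together with $L_2(8)$ and $A_8$. The last two have elements of order 9 and 15 respectively.

(3) A subgroup $P$ of order 5 or 7 is its own centralizer, by (2.1). If $|P|=5$, then $[N_G(P):P]$ divides 4. If $|P|=7$, an involution normalizing $P$ would fix one of its three fixed points. This would embed a dihedral group of order 14 in $\mathrm{SL}_2(\mathbf C_p)$, which is impossible. So in this case $[N_G(P):P]$ divides 3.

Suppose that $35\mid |G|$, and let $H$ be a normal subgroup of order divisible by 5 or 7. By the Frattini argument, $[G:H]$ divides 4 or 3. Hence $35\mid|H|$. Then $[G:H]$ divides both 4 and 3, so $H=G$.

A maximal proper normal subgroup $Q$ therefore has order prime to 35. By (2), $G/Q$ is $A_7$ or $L_3(4)$, and by (1), $|Q|$ divides 16. Elements of order 5 and 7 centralize no non-trivial element of $Q$, so $|Q|\equiv1 \pmod{35}$. Thus $Q=1$.

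If $35\nmid |G|$, then $|G|\le 40320/5=8064$. $\square$

We turn to the necessity in (2). Let $X$ be of algebraic type, with an action of $G$, where
$$(G,d)=(A_7,105)\quad\text{or}\quad(L_3(4),21).$$
For every prime $\ell$, set $T_\ell=H^2(X,\mathbf Q_\ell)^G$.

Let $M$ be the motive of (1.5). For a suitable $q$, this motive descends to $\mathbf F_q$ together with the action of $G$, the diagonal $M\to M\otimes M$, and the class of a point $M\to\mathbf Q(2)[4]$. By (1.4) and (1.5), it has no odd cohomology in any of the realizations. Hence no cancellation occurs when (1.6) is applied to a direct summand of $M$.

**Claim (2.3).** *For every $\ell$, including $p$, the space $T_\ell$ is a non-degenerate plane. It is isotropic if and only if $d$ is a square in $\mathbf Q_\ell$.*

*Proof.* The groups $A_7$ and $L_3(4)$ lie in $M_{23}$ with orbit lengths $[1,1,7,15]$ and $[1,1,1,21]$. They are doubly transitive on the non-trivial orbits, and an element of order $n\le8$ in $M_{23}$ fixes $24/\psi(n)$ letters [CS, Chapter 10].

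By (2.1) and the trace formula, $H^*(X,\mathbf Q_\ell)$ is this permutation representation for $\ell\neq p$. The same then holds for $\ell=p$. To see this, apply (1.6) to the summands of $M$ cut out by the central idempotents of $\mathbf Q[G]$, and use (1.5)(3).

Thus $\dim T_\ell=2$, and $T_\ell^\perp$ is $V_6\oplus V_{14}$ or $V_{20}$. Here $V_{m-1}$ is the absolutely irreducible sum-zero part of the permutation representation on $m$ letters.

An invariant form on $V_{m-1}$ is a multiple of the standard one, whose determinant is $m$. Since $m-1$ is even, the multiple does not change the determinant modulo squares. So $\det T_\ell^\perp=d$, and $\det T_\ell=-d$ by (1.4). $\square$

**Key Lemma.** *The plane $T_p$ is anisotropic.*

*Proof.* For $\ell\ne p$, the Frobenius of $M$ acts on the ring $H^*(X,\mathbf Q_\ell)$ and commutes with $G$. It acts by 1 on $H^0$ and by $q^2$ on $H^4$. After division by $q$, it is therefore an isometry of $T_\ell$. Replacing $q$ by $q^2$, we may assume that this isometry has determinant one.

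Let $u,u^{-1}$ be its eigenvalues. Apply (1.6) to the summand $M^G$. It shows that $u+u^{-1}$ is a rational number independent of $\ell$, and that all conjugates of $u$ have the same complex absolute value.

Suppose that $u\ne\pm1$. The eigenlines of a non-scalar rotation of a plane are its two isotropic lines. So the rational number $(u-u^{-1})^2$ is a square in $\mathbf Q_\ell$ exactly when $T_\ell$ is isotropic. By (2.3), this happens exactly when $d$ is a square in $\mathbf Q_\ell$.

This holds for all $\ell\neq p$, so $\mathbf Q(u)=\mathbf Q(\sqrt d)$. Hence $u$ is real and its conjugate is $u^{-1}$. Then $|u|=|u^{-1}|$ forces $u=\pm1$, a contradiction.

Therefore $u=\pm1$. By (1.6) and (1.5)(2), both Frobenius slopes of $H^2_{\rm HK}(X)^G=D_{\rm pst}(T_p)$ are equal to 1.

On the other hand, $G$ acts trivially on $H^2(\mathcal O_X)$ and $H^0(\Omega^2_X)$. So the Hodge filtration of $D_{\rm dR}(T_p)$ jumps at 0 and 2.

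Suppose that $T_p$ is isotropic. The Galois group acts by similitudes, so an open subgroup preserves each of the two isotropic lines. For a one-dimensional potentially semistable representation, the slope equals the jump of the filtration. The slopes would then be 0 and 2, a contradiction. $\square$

By (2.3) and the Key Lemma, $d$ is not a square in $\mathbf Q_p$. This is the necessity in (2), for every $p$.

We next construct the actions. From now on $p$ is odd, and $G\subset M_{23}$ has four orbits of lengths $l_1=1,l_2,l_3,l_4$. We assume that
$$d:=l_1l_2l_3l_4\ \text{ is not a square in }\mathbf Q_p.$$
If $p=3$, we also assume that $G$ is one of the two subgroups in the proof of (2.3).

Let $N$ be the negative definite Niemeier lattice with root system $A_1^{\oplus24}$. The group $M_{24}$ acts on $N$ by permuting the simple roots $r_1,\dots,r_{24}$, and $s=\frac12\sum r_i$ lies in $N$ [CS, Chapter 16]. Set $S=(N^G)^\perp$.

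The lattice $S$ has rank 20 and determinant $d$ modulo squares. It contains no root, because $r_i$ is not orthogonal to the sum of its orbit. The group $G$ acts faithfully on $S$, and trivially on $S^*/S\simeq(N^G)^*/N^G$.

**Claim (2.4).**

1. *For a prime $\ell\ge5$, at most one $l_i$ is divisible by $\ell$. Moreover $p^2\nmid\det S$.*
2. *For every prime $\ell$, the lattice $S\otimes\mathbf Z_\ell$ embeds primitively in $U^{\oplus11}\otimes\mathbf Z_\ell$.*

*Proof.* (1) If two lengths are divisible by $\ell\ge5$, then $[l_2,l_3,l_4]$ is, up to order, one of
$$[11,11,1],\ [7,7,9],\ [7,14,2],\ [5,10,8],\ [5,15,3],\ [5,5,13],\ [10,10,3].$$
In the first five cases $d$ is a square. The sixth is impossible because $13\nmid|M_{23}|$.

In the last case, apply the Frattini argument to the kernel of the action on the orbit of length 3. It gives an element of order 3 which normalizes, hence centralizes, a subgroup of order 5. But an element of order 15 in $M_{23}$ has a cycle of length 15. This proves the first assertion.

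For odd $\ell$ we have
$$N^G\otimes\mathbf Z_\ell=\langle-2l_1\rangle\oplus\cdots\oplus\langle-2l_4\rangle.$$
So $\det S$ and $d$ have the same $p$-adic valuation. This is at most one, by the first assertion if $p\ge5$ and by our assumption if $p=3$.

(2) We have $N\otimes\mathbf Z_\ell\simeq U^{\oplus12}\otimes\mathbf Z_\ell$. It therefore suffices to find a hyperbolic plane in $N^G\otimes\mathbf Z_\ell$.

For $\ell\ge5$, the unimodular part has rank at least three by (1), so it contains one.

For $\ell=3$, the lengths prime to 3 have sum divisible by 3. So the unimodular part, which is non-zero, is isotropic modulo 3 and contains one.

For $\ell=2$, a fixed simple root and $s$ span an even lattice of determinant $23\equiv-1\pmod 8$. Over $\mathbf Z_2$ this is a hyperbolic plane. $\square$

**Claim (2.5).** *The group $G$ acts symplectically on the supersingular K3 surface $X_0$ of Artin invariant one, with $(\Lambda^G)^\perp\simeq S$.*

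*Proof.* We first embed $S$ primitively in $\Lambda$ at every place. At infinity this is clear from the signatures, and at $\ell\ne p$ it is (2.4)(2).

If $p\nmid d$, then $S\otimes\mathbf Z_p$ is unimodular with non-square determinant, so it is isomorphic to $B$.

If $p\mid d$, then $S\otimes\mathbf Z_p=S'\oplus\langle pc\rangle$, with $S'$ unimodular of rank 19 and $c$ a unit. Embed $S'$ in $B$, and $\langle pc\rangle$ in $A(p)$. The latter is possible because $A$ represents every unit.

By the Hasse–Minkowski theorem, $S$ embeds in $\Lambda\otimes\mathbf Q$. By Witt's theorem, we can move $\Lambda$ by local isometries at finitely many primes so that it contains $S$ primitively. The new lattice lies in the genus of $\Lambda$, hence is isomorphic to it.

Extend the action of $G$ by the identity on $S^\perp$. Then
$$(g-1)\Lambda^*\subset(g-1)S^*\subset S\qquad(g\in G).\tag{$**$}$$
So $G$ preserves $\Lambda$ and acts trivially on $\Lambda^*/\Lambda$. Now apply (1.7). $\square$

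The following Claim completes (2) and the first half of (3).

**Claim (2.6).** *This action lifts to a smooth proper formal scheme over some $\mathcal O_K$, and it is symplectic on the generic fibre.*

*Proof.* Descend $X_0$, its line bundles and the action to a finite field $k$. Let $D$ be the quotient of the ring $R$ of (1.3) over which all classes of $S$ extend. The group $G$ acts on $D$. We show that $D$ is free of rank one or two over $W$ and that this action is trivial.

The map $c_1:\Lambda\to H^1(\Omega^1_{X_0})$ respects the intersection forms modulo $p$. The form on $\Lambda/p$ has rank 20, so the image spans $H^1(\Omega^1_{X_0})$.

Suppose first that $p\nmid d$. A basis of $S$ then maps to a basis of $H^1(\Omega^1_{X_0})$. By (1.3), $D=W$.

Suppose now that $p\mid d$. Choose $L_1,\dots,L_{19}\in S$ with Gram determinant prime to $p$, and let $e$ generate their orthogonal complement in $S$. These twenty classes span a sublattice of index prime to $p$, and $p$ divides $e^2$ exactly once. By (1.3),
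$$R/(f_{L_1},\dots,f_{L_{19}})\simeq W[[t]],\qquad D=W[[t]]/(f_e).$$
The orthogonal complement of the classes $c_1(L_i)$ in $H^1(\Omega^1_{X_0})$ is a non-isotropic line. The class of $e$ lies on this line and has square zero, so it vanishes. Hence $f_e$ has no linear term modulo $p$. Moreover, the de Rham class of $e$ is $c\,\omega_{X_0}$ for some $c\in k$, and $c\ne0$ by (1.3).

We claim that $f_e\not\equiv0\pmod{(p,t^3)}$. Let $\omega$ be a generating relative 2-form over $k[[t]]$ extending $\omega_{X_0}$. Denote the Gauss–Manin derivative by a prime.

If $e$ extended over $k[t]/(t^3)$, its de Rham class would be horizontal and orthogonal to $\omega$. Differentiate this relation twice, and use $\langle\omega,\omega'\rangle=0$. At $t=0$ we obtain
$$0=c\,\langle\omega,\omega''\rangle=-c\,\langle\omega',\omega'\rangle.$$
But the image of $\omega'(0)$ in $H^1(\Omega^1_{X_0})$ is the Kodaira–Spencer class, which spans the non-isotropic line above. This contradiction proves the claim.

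By Weierstrass preparation and completion of the square,
$$D\simeq W[t]/(t^2-a),\qquad a\in pW.$$
The tangent space of $D/p$ is dual to $H^1(\Omega^1_{X_0})/\langle c_1(S)\rangle$. By $(**)$, the group $G$ acts trivially on it. So an element of $G$ sends $t$ to $vt+b$, with $v,b\in W$ and $v\equiv1\pmod p$.

The equation $(vt+b)^2=a$ in $D$ gives $2vb=0$, so $b=0$. Then $v$ is a root of unity in $1+pW$, so $v=1$.

In both cases $G$ acts trivially on $D$, hence acts $D$-linearly on the universal formal K3 surface over $D$. Choose a local $W$-homomorphism $D\to\mathcal O_K$, where $K$ has ramification index at most two. The generic fibre is a $p$-adic K3 surface $X$ with good reduction and a faithful action of $G$.

The character of $G$ on $\omega_X$ is trivial modulo the maximal ideal, so its order is a power of $p$. If $p\ge5$, then $K$ contains no primitive $p$-th root of unity. If $p=3$, then $G$ is perfect. In either case the character is trivial. $\square$

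The last Claim completes the proof of the Main Theorem. It uses [OS, Theorem 1.1], which says the following. A finite group of order prime to $p$ acts symplectically on a K3 surface in characteristic $p$ if and only if it embeds in $M_{23}$ either with at least five orbits, or with four orbits whose lengths have product a non-residue modulo $p$. Each such group acts on the supersingular surface of Artin invariant one.

**Claim (2.7).** *Let $p\ge11$. A finite group $G$ acts symplectically on a $p$-adic K3 surface with good reduction if and only if $p\nmid|G|$ and $G$ acts symplectically on a K3 surface over $\overline{\mathbf F}_p$.*

*Proof.* Let $G$ act symplectically on $X$, and take a smooth model with special fibre $X_0$. By (2.2), $p\nmid|G|$.

The Kähler seminorm of $\omega_X$ attains its maximum only at the Berkovich point $x$ over the generic point of $X_0$ [Te, Section 8.2]. So $G$ fixes $x$. It acts faithfully on the discretely valued field $\mathcal H(x)$ and fixes a uniformizer, namely one of $K$.

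The kernel of the action on the residue field $k(X_0)$ is therefore a $p$-group, hence trivial. Birational automorphisms of a K3 surface are regular, and $G$ fixes the reduction of a suitable multiple of $\omega_X$. So $G$ acts symplectically on $X_0$.

Conversely, a group of order prime to $p$ acts linearly on $R$ in suitable coordinates, so it fixes a $W$-point. The action lifts over that point. Its character on the 2-form has order prime to $p$ and is trivial modulo $p$, so it is trivial. $\square$

**Remark (2.8).**

1. The Picard groups of the surfaces in (2.6) contain a negative definite lattice of rank 20. This is impossible for a complex K3 surface, algebraic or not. In particular, these surfaces are not algebraic.
2. Both $A_7$ and $L_3(4)$ contain $L_2(7)$, with index 15 and 120 respectively. So the theorem of [OZ], that $L_2(7)$ is normal of index at most four in every finite automorphism group containing it, does not extend to $p$-adic analytic K3 surfaces.
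3. Three questions are left open. We do not know whether every $p$-adic K3 surface is of algebraic type. We have not constructed an action of $L_3(4)$ for $p=2$. We have not proved the converse in (3) for non-simple groups when $p\le7$ or the reduction is bad.
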